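\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{indentfirst}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}

\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\newenvironment{proof}[1][Proof]{\rm\trivlist\item[\hskip\labelsep{\it #1}:]}
{\par\nopagebreak\hfill$\Box$\endtrivlist}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\vspace{0.5cm}

{\Large\bf Uniqueness of the Chen--Gackstatter surfaces\\[0.3cm]
on hyperelliptic curves with real branch points}\\ \vspace{0.3cm}
\rule{\textwidth}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

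\begin{abstract}
We prove that, for every $p\geq1$, exactly one of the Riemann surfaces
$w^2=(z-e_0)\cdots(z-e_{2p})$ with real branch points admits a complete
conformal minimal immersion in $\R^3$ with the least possible total curvature,
$-4\pi(p+1)$, and that this immersion is unique up to similarity. In
particular there is exactly one reflexive zigzag of each genus. This turns a
local uniqueness theorem by M. Weber and M. Wolf into a global one, and removes
its symmetry hypothesis. The proof describes the surfaces by two canonical slit
maps of their conformal structure.
\end{abstract}

\section{Introduction}

A complete orientable minimal surface of genus $p\geq1$ in $\R^3$ has absolute
total curvature at least $4\pi(p+1)$, and in case of equality it has a single
end, of Enneper type \cite{JoMe,Sch}. The first surfaces attaining this bound
were found by C.C. Chen and F. Gackstatter \cite{ChGa}, for $p=1,2$. Later work
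has gone in two directions. The first is existence. Genus three is due to N. do
Esp\'{\i}rito Santo \cite{Esp}, E. Thayer \cite{Tha} found further examples
numerically, and K. Sato \cite{Sat} and M. Weber and M. Wolf \cite{WeWo}
obtained all genera. These \emph{Chen--Gackstatter surfaces} are defined on
hyperelliptic curves with real branch points.

The second direction is uniqueness, and here much less is known. Genus one was
settled by F.J. L\'opez \cite{Lop} and D. Bloss \cite{Blo}, and the genus two
example was characterized in \cite{LMR} among surfaces with eight symmetries.
For general $p$, Weber and Wolf translated the period problem into the search
for a \emph{reflexive zigzag}, a planar staircase whose two sides are
conformally equivalent polygons. They found one which is isolated among
symmetric zigzags \cite[Main Theorem B]{WeWo}. To our knowledge it has remained
open whether the period problem has other solutions, symmetric or not. The
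analogous question for periodic zigzags leads to Scherk's singly periodic
surfaces. It was solved by W. Meeks and M. Wolf \cite{MeWo}, and Y. Bi
\cite{Bi} has recently removed the periodicity from their theorem.

Here we solve the problem in every genus. We prove that \emph{among all
complete minimal surfaces of total curvature $-4\pi(p+1)$ that are conformally
a curve $w^2=\prod_{j=0}^{2p}(z-e_j)$ with real $e_j$, there is exactly one up
to similarity.} Two comments on the hypotheses are in order. First, nothing is
assumed about the symmetries of the immersion or the form of its Gauss map.
Second, the restriction on the conformal type is used throughout, and we do not
decide whether other Riemann surfaces carry examples of least total curvature.

The method comes from the work of J.A. G\'alvez, A. Mart\'{\i}nez and P. Mira
\cite{GMM} on the Hessian one equation in a punctured plane. They regard the
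conformal structure as the unknown, attach to it two canonical slit maps by
solving linear period problems, and recover the holomorphic data of the
solution as the sum and the difference of these maps. In our setting the same
procedure closes all the periods, and what remains is that two vectors of
residues must agree. We show that the linearization of this condition is
definite at every solution, and conclude by a degree argument.

The paper has three more sections. In Section 2 we introduce the slit maps and
compute the degree of the period problem. Section 3 contains the uniqueness
theorem, together with its versions for zigzags and for surfaces with two
planes of symmetry. Section 4 treats genus one and two.

\section{Construction of the canonical examples}

Fix $p\geq1$ and let $\cC=\{e\in\R^{2p+1}:e_0<\dots<e_{2p}\}$. For $e\in\cC$
put $I_j=(e_{j-1},e_j)$ and
$$N_+=\prod_{j\ {\rm even}}(z-e_j),\quad N_-=\prod_{j\ {\rm odd}}(z-e_j),
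\quad R=N_+N_-,\quad N=N_+/N_-,$$
and let $\Sigma_e=\{(z,w)\in\C^2:w^2=R(z)\}$. Then
\begin{equation}\label{pick}
N(z)=z+b(e)-\sum_{j\ {\rm odd}}\frac{r_j}{z-e_j},\qquad r_j>0,\quad
b(e)=\sum_j(-1)^{j+1}e_j.
\end{equation}
So $N$ is a \emph{Pick function}, i.e.\ it maps the upper half-plane to itself.
The solutions of $N^2=1$ are real points $c_0<\dots<c_{2p+1}$, with
$c_0<e_0$, $c_j\in I_j$ for $1\leq j\leq 2p$, $c_{2p+1}>e_{2p}$, and
$N(c_j)=(-1)^{j+1}$. We say that $e$ is \emph{balanced} if $b(e)=0$ and
\begin{equation}\label{per}
\Pi_j(e):=\int_{I_j}\left(|N|^{1/2}-|N|^{-1/2}\right)dx=0,\qquad
j=1,\dots,2p.
\end{equation}
The cycles over the intervals $I_j$ generate the homology of $\Sigma_e$. Hence
\eqref{per} says that
\begin{equation}\label{rep}
\psi_e=\left(\overline{\int\frac{N_-}{w}\,dz}-\int\frac{N_+}{w}\,dz,\ 2\Re
z\right):\Sigma_e\to\C\times\R
\end{equation}
is single valued. In that case, by the Weierstrass representation \cite{Oss},
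$\psi_e$ is a complete conformal minimal immersion. Its Gauss map has degree
$p+1$, so its total curvature is $-4\pi(p+1)$.

Next we define the slit maps, for an arbitrary $e\in\cC$. Let
$E=\{x\in\R:R(x)\leq0\}$ and $\Omega=\C\setminus E$, and take the branch of
$\sqrt R$ on $\Omega$ that is positive on $(e_{2p},\infty)$. There are unique
real monic polynomials $P,\tilde P$ of degree $p+1$ such that $f'=-P/\sqrt R$
and $\tilde f'=\tilde P/\sqrt R$ satisfy
$$\int_{I_j}f'\,dx=0\quad(j\text{ odd}),\qquad
\int_{I_j}\tilde f'\,dx=0\quad(j\text{ even}),$$
\begin{equation}\label{res}
f'^2=z-2+\sum_j\frac{\rho_j}{z-e_j},\qquad
\tilde f'^2=z+2+\sum_j\frac{\tilde\rho_j}{z-e_j}
\end{equation}
for some real $\rho_j,\tilde\rho_j$. Indeed, \eqref{res} fixes the coefficient
of $z^p$. The other $p$ coefficients solve a linear system, which is regular
because a polynomial of degree less than $p$ with a zero in each of $p$
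intervals vanishes.

We choose the primitive $f$ so that $u=\Re f$, which is single valued on
$\Omega$, vanishes on $E$. Similarly, $\Im\tilde f$ is constant on
$\R\setminus E$. These two functions take the place of the slit maps of
\cite{GMM}. If $e$ is balanced, their uniqueness gives
\begin{equation}\label{sum}
f'=N^{-1/2}-N^{1/2},\qquad \tilde f'=N^{-1/2}+N^{1/2},\qquad\rho=\tilde\rho.
\end{equation}
So the Weierstrass data are recovered from $\tilde f\pm f$. Also, if
$e^*=(-e_{2p},\dots,-e_0)$, the change $z\mapsto-z$ shows that
\begin{equation}\label{star}
\tilde\rho_j(e)=\rho_{2p-j}(e^*)\qquad\text{for all }e\in\cC,
\end{equation}
and that $e^*$ is balanced whenever $e$ is.

The existence assertion in the next theorem is that of \cite{Sat,WeWo}. What we
need is the value of the degree, with no symmetry imposed on $e$.

\begin{teo}\label{deg}
The zero set of $\Pi=(\Pi_1,\dots,\Pi_{2p})$ in $\cC_0=\cC\cap\{b=0\}$ is
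compact, and $\deg(\Pi,\cC_0,0)=\pm1$. In particular, balanced configurations
exist.
\end{teo}
\begin{proof}
Consider the Pick function
$$m=\frac{N-1}{N+1}=\prod_{j\ {\rm odd}}(z-c_j)\Big/\prod_{j\ {\rm
even}}(z-c_j).$$
Any increasing sequence $(c_j)$ defines in this way a Pick function $N$ with a
simple pole at infinity, and a unique increasing affine change of $z$ puts it
in the form $z+O(1/z)$. Thus $\cC_0$ is diffeomorphic to the simplex
$\Delta=\{-1=c_0<c_1<\dots<c_{2p+1}=1\}$. Affine changes multiply $\Pi$ by
positive factors, so we may work on $\Delta$.

Let $m_j=m$ for odd $j$ and $m_j=-1/m$ for even $j$. Then $m_j$ increases from
$-1$ to $1$ on $I_j$. If $x_j(s)$ is its inverse, an integration by parts gives
$$\frac{(-1)^{j+1}}{2}\,\Pi_j=\int_{I_j}\frac{m_j\,dx}{\sqrt{1-m_j^2}}=H_j^1,
\qquad H_j^\tau:=\int_{-1}^1\sqrt{1-s^2}\,x_j''(\tau s)\,ds.$$
For $0\leq\tau\leq1$ let $J_j$ be the closed interval about $c_j$ on which
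$|m_j|\leq\tau$. If $H_j^\tau=0$, then $m_j''$ has a zero in $J_j$. Moreover,
if $\tau>0$,
\begin{equation}\label{bal}
\int_{J_j}\frac{M\,dx}{\sqrt{1-M^2}}=0,\qquad M=m_j/\tau.
\end{equation}

We claim that the zeros of all the maps $H^\tau$ lie in a compact subset of
$\Delta$. Otherwise, take a sequence of zeros along which
$\min_k(c_{k+1}-c_k)\to0$, and rescale so that a shortest interval becomes
$(0,1)$. Along a subsequence, some points $c_i,\dots,c_j$ with $i<j$ have
distinct finite limits, and the others diverge. This \emph{cluster} does not
contain both $c_0$ and $c_{2p+1}$. The equations and the condition
$|m(\infty)|=1$ are preserved if we replace $m(z)$ by $-m(-z)$ or by $-1/m(z)$.
So we may assume that $j\leq2p$ and $m(c_j)=0$.

Let $\lambda=m(c_j+\frac12)$ and $\mu=\lambda/\tau\in(0,\infty]$. Then
$m/\lambda$ converges to a rational Pick function $m_\infty$, whose finite
zeros and poles form the cluster. Its poles lie to the left of $c_j$, so
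$m_\infty''<0$ on $(c_{j-1},\infty)$.

Suppose first that $\mu$ has a limit in $(0,\infty]$. Then $J_j$ stays away
from $c_{j-1}$. As it contains a zero of $m''$, its right endpoint tends to
infinity, and eventually $\mu<1$. So the positive part of the integral
\eqref{bal} diverges while the negative part is bounded, a contradiction.

Suppose now that $\mu\to0$, and hence $\lambda\to0$. The point $c_0$ is not a
pole in the cluster, since otherwise $m\geq1$ on $(-\infty,c_0)$. So each pole
$c_k$ of the cluster has its own equation. As $J_k$ shrinks to a point, we get
$(1/m_\infty)''(c_k)=0$. That is, the Laurent series of
$$m_\infty=\alpha z+\beta+\sum_k\frac{d_k}{c_k-z},\qquad\alpha\geq0,\quad
d_k>0,$$
at each pole has no constant term. If $\alpha=0$, then $m_\infty(c_j)=0$ gives
$\beta>0$, and the constant term at the leftmost pole is positive. Therefore
$\alpha>0$.

Given $L\geq1$, fix $x_L>c_j$ with $m_\infty(x_L)=2L$. Eventually
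$L\mu\leq M(x_L)\leq3L\mu$. Let $d(x)$ be the distance from $x$ to the nearest
$c_k$, and let $C$ denote constants independent of $L$ and of the term of the
sequence. We have $|M'/M|\leq C/d$. Also $Md\geq L\mu/C$ on $[x_L,c_{j+1})$,
because $M$ increases there and $(c_{j+1}-x)M(x)$ has bounded logarithmic
derivative on $(c_{j+1}-\frac12,c_{j+1})$. So the positive part of \eqref{bal}
is at least
$$\int_{3L\mu}^1\frac{M}{M'}\,dM\geq\frac{L\mu}{C}\log\frac1{3L\mu}.$$
On $(c_{j-1},c_j)$, with $\delta=x-c_{j-1}$, we have $|M|\leq C\mu/\delta$ and
$M'\geq\mu/(C\delta^2)$. Hence $|M|/M'\leq C\min\{1,\mu/|M|\}$, and the
negative part of \eqref{bal} is at most $C\mu\log(1/\mu)$. For large $L$ this
is a contradiction, and the claim follows.

Finally, $H_j^0=-\frac\pi2m_j''(c_j)/m_j'(c_j)^3$ is a positive multiple of the
value at $\sigma=1$ of
$$F_j^\sigma=\sum_{k\neq j}\frac{(-\sigma)^{|k-j|-1}}{c_j-c_k},\qquad
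0\leq\sigma\leq1.$$
The zeros of the maps $F^\sigma$ also stay in a compact set. Indeed, at the end
$c_j$ of a cluster as above, $F_j^\sigma$ tends to an alternating sum with
decreasing terms, which is positive. And $F^0$ is the gradient of the strictly
concave function $\sum\log(c_{k+1}-c_k)$, so it has exactly one zero, which is
nondegenerate. The homotopy invariance of the degree finishes the proof.
\end{proof}

\section{The uniqueness theorem}

In this Section we show that there is only one example of each genus.

\begin{teo}\label{main}
For every $p\geq1$ there is exactly one balanced configuration $\hat e$, and
$\hat e^*=\hat e$. If $e\in\cC$ and $\psi:\Sigma_e\to\R^3$ is a complete
conformal minimal immersion of total curvature $-4\pi(p+1)$, then $\psi$ agrees
with $\psi_{\hat e}$ up to a reparametrization and a similarity of $\R^3$.
\end{teo}

A \emph{zigzag of genus $p$} is a planar arc made up of two rays and $2p$
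segments, which turns by right angles alternately left and right at its $2p+1$
vertices. It is \emph{reflexive} if there is an anticonformal map between its
two sides that fixes every vertex and $\infty$. For zigzags with an axis of
symmetry this is equivalent to the definition in \cite{WeWo}.

\begin{cor}
Up to similarity there is exactly one reflexive zigzag of genus $p$. It has an
axis of symmetry.
\end{cor}
\begin{proof}
Parametrize the two sides by the upper half-plane, one conformally and the
other anticonformally. The zigzag is reflexive exactly when the prevertices $e$
can be taken to be the same for both. By the Schwarz--Christoffel formula, the
$j$-th segment then has length
$C_+\int_{I_j}|N|^{1/2}=C_-\int_{I_j}|N|^{-1/2}$, with $C_\pm>0$ independent of
$j$. An affine change of $z$ makes $C_+=C_-$ and $b=0$. So reflexive zigzags
correspond to balanced configurations, and Theorem \ref{main} applies.
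\end{proof}

The proof of Theorem \ref{main} needs some preparation. We write
$\cG_D(z,\zeta)$ for the Green function of a domain $D$, with singularity
$-\log|z-\zeta|$, and $\partial_\zeta$ for the derivative as $\zeta$ moves
along the real axis.

Let $S$ consist of the two open half-planes together with $q$ bounded open
intervals of $\R$ with disjoint closures, the \emph{gaps}. Let $r$ be the monic
polynomial of degree $2q$ vanishing at their endpoints. Up to a factor, there
is one positive harmonic function $u_S$ on $S$ that is even in $y$ and vanishes
continuously on $\R\setminus S$. By reflection, in the upper half-plane
$u_S=\Re f_S$ with $f_S'=-i\prod_{k=1}^q(z-a_k)/\sqrt r$, where $a_k$ lies in
the $k$-th gap.

\begin{lem}\label{green}
Fix $l$ and let $v=\partial_\zeta\cG_S(\cdot,a_l)$.
\begin{enumerate}
\item[(i)] $v_x(a_k)<0$ for all $k\neq l$.
\item[(ii)] Let $U$ be harmonic on $S$, continuous on $\C$, even in $y$ and
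$O(|z|^{1/3})$ at infinity. Suppose that $U>0$ on the right unbounded component
of $\R\setminus S$ and $U=0$ on the other components. Then $U_x(a_l)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Near infinity, $v=\beta|y|/|z|^2+O(|z|^{-2})$. Green's formula for $v$ and
$u_S$ shows that $\beta$ is a multiple of $\partial_xu_S(a_l)=0$. So in the
upper half-plane $v=\Re V$, where $V'=iL/((z-a_l)^2\sqrt r)$ and $L$ is a real
polynomial of degree at most $q-1$. As $v$ vanishes at the ends of the gaps,
$L$ has a zero $z_k$ in the $k$-th gap for each $k\neq l$. Hence
$$T:=\frac{V'}{f_S'}=\frac{C}{(z-a_l)^3}\prod_{k\neq l}\frac{z-z_k}{z-a_k}.$$
Here $C>0$, since $V'\sim-(z-a_l)^{-2}$ and $f_S''(a_l)<0$. Thus
$v_y=T\,\partial_yu_S>0$ on the upper side of the right unbounded component $X$
of $\R\setminus S$. By the Phragm\'en--Lindel\"of principle, $U$ is the Poisson
integral of its boundary values. So $U_x(a_l)=\frac1\pi\int_XUv_y\,dx>0$, which
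is (ii).

For (i), let $s_k=\Res_{a_k}T$. As $v_x(a_k)=s_kf_S''(a_k)$, we must show that
$s_k>0$ for $k\neq l$. Over the $k$-th gap we have
\begin{equation}\label{gap}
\int T\,du_S=0,\qquad\int\frac{du_S}{x-a_k}<0,\qquad
\int\chi\,du_S=-\int u_S\,d\chi>0
\end{equation}
for every smooth, strictly decreasing $\chi$. If the gaps shrink to $q$
distinct points, then $(T-s_k/(z-a_k))/C$ converges to $(z-a_l)^{-3}$ on a disk
about the $k$-th point. So it eventually decreases on the $k$-th gap, and
\eqref{gap} gives $s_k>0$.

The space of configurations of gaps is connected, and the $s_k$ are continuous
on it. It is therefore enough to exclude that $s_j\geq0$ for all $j\neq l$
while $s_k=0$ for some $k\neq l$. In that case $Z=(z-a_l)^2T$ vanishes at
infinity and has only simple poles, with positive residues. So $Z'<0$ on the
$k$-th gap. Since $z_k=a_k$, the function $Z$ has the sign of $x-a_l$ there.
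Hence $T'=Z'/(x-a_l)^2-2Z/(x-a_l)^3<0$ on that gap, which contradicts
\eqref{gap}.
\end{proof}

The lemma does not apply directly to $u=\Re f$, which changes sign. We shall
apply it on the set $D=\{u>0\}$ instead. For balanced $e$ we put
$$a=c_0,\qquad c=c_{2p+1},\qquad Q=(z-a)(c-z),\qquad h=Q/f'.$$

\begin{lem}\label{nodal}
Let $e$ be balanced. Then $D\cap\{y>0\}$ is the region above the graph of a
continuous function which vanishes on a half-line $(-\infty,x_0]$, with
$x_0>c$, and is positive elsewhere. On the part $\Lambda$ of this graph over
$[x_0,\infty)$ we have $\Re h>0$.
\end{lem}
\begin{proof}
By \eqref{sum}, $u$ is positive on $I_j$ for odd $j$, increases on
$(e_{2p},c)$, and then decreases to $-\infty$, vanishing at one point $x_0$. In
the upper half-plane $u_y=\Im(N^{1/2}-N^{-1/2})>0$, and $u\to+\infty$ on
vertical lines because $f\sim-\frac23z^{3/2}$. This proves the first assertion.

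Next we bound $a+c$. From \eqref{pick} we have $a\leq-1$ and $c\geq1$. Let
$$u_0=\Re\left(-\tfrac23(z-a)^{3/2}+(2-a)(z-a)^{1/2}\right).$$
The function $u$ is subharmonic on $\C$, since it is nonnegative near $E$. By
\eqref{res}, $u-u_0$ is bounded. It vanishes on $(-\infty,a]$ and is
subharmonic elsewhere, so $u\leq u_0$. Thus $u_0(c)>0$, that is, $2c+a<6$.
Therefore $a+c\leq2$ if $c\leq3$, and $a+c<3$ if $c>3$. In both cases
\begin{equation}\label{ac}
a+c\leq2x_*,\qquad\text{where } x_*=\frac{2c}{c+1}\in[1,c].
\end{equation}

Now let $z=x+iy$ with $x\geq c$, $y>0$, and write $N(z)=s+it$. By \eqref{pick},
$1\leq s\leq x$ and $t\geq y$. Since $f'^2=N-2+1/N$, we have $\Im f'^2>0$ and
$$t\,\frac{\Re f'^2}{\Im f'^2}=s-2+\frac{2(s-1)}{|N|^2-1}\leq
s-2+\frac2{s+1}\leq x-2+\frac2{x+1}\leq x-x_*.$$
So, with $Z=z-x_*$ and $\vartheta=\arg(-f')$,
\begin{equation}\label{ang}
\tfrac12\arg Z\leq\vartheta<\tfrac\pi2.
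\end{equation}
The tangent to $\Lambda$ has argument $\frac\pi2-\vartheta$. By \eqref{ang},
$\Re Z^{3/2}$ is then nondecreasing along $\Lambda$. Put $\kappa=c-x_*$ and
$\beta=x_*-a$, so that $0\leq\kappa\leq\beta$ by \eqref{ac}. On $\Lambda$ we
have $\Re Z^{3/2}>\kappa^{3/2}$ and $\Re Z>\kappa$. Consequently
\begin{align*}
\Re\frac{(z-a)(z-c)}{Z^{1/2}}&=\Re\left(Z^{3/2}+(\beta-\kappa)Z^{1/2}
-\beta\kappa Z^{-1/2}\right)\\
&>\kappa^{3/2}+(\beta-\kappa)\kappa^{1/2}-\beta\kappa^{1/2}=0.
\end{align*}
Hence the angle $\arg(z-a)+\arg(z-c)-\frac12\arg Z$, which lies in $[0,\pi)$,
is less than $\frac\pi2$. By \eqref{ang},
$\arg h=\arg(z-a)+\arg(z-c)-\vartheta$ lies in $(-\frac\pi2,\frac\pi2)$.
\end{proof}

We now differentiate the residues in \eqref{res}. A dot denotes the derivative
with respect to $e$ in a direction $\xi\in\R^{2p+1}$, with $z$ fixed. The idea
of computing such variations by residues at the critical points of an Abelian
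integral is familiar from Whitham theory \cite{Kri}.

\begin{pro}\label{pos}
Let $e$ be balanced and $\Gamma=Q'/Q$. For every $\xi\neq0$,
$$B_e(\xi):=-\sum_j\dot\rho_j\,\xi_j+\sum_j\rho_j\,\Gamma(e_j)\,\xi_j^2>0.$$
\end{pro}
\begin{proof}
Write $\varphi=f'^2$, $K=\{1,3,\dots,2p-1\}$ and $K'=K\cup\{2p+1\}$. The zeros
of $f'$ are the points $c_k$, $k\in K'$, and $f''(c_k)=-N'(c_k)<0$. Let $\pi_k$
be the principal part of $1/\varphi$ at $c_k$. Its leading coefficient is
$A_k=f''(c_k)^{-2}$. There is a unique real rational function
$$\xi(z)=\sum_{k\in K}t_k\pi_k(z)+\sum_{k\in K'}\frac{\alpha_k}{z-c_k}$$
with $\xi(e_j)=\xi_j$ for all $j$, because such functions form a space of
dimension $2p+1$ and their numerators have degree at most $2p$. We set
$t_{2p+1}=0$.

Consider $V=\dot f+\xi f'$. It is bounded near each $e_j$, where the
singularities of the two terms cancel. It is also bounded near infinity, since
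$\dot f'=O(|z|^{-3/2})$. Its real part is single valued and vanishes on $E$,
and $W_k=V-t_k/f'$ is regular at $c_k$. Let $\Theta=\sum\dot\rho_j/(z-e_j)$.
As $\xi\varphi-\sum\rho_j\xi_j/(z-e_j)$ is constant, we have
$\dot\varphi=\Theta-(\xi\varphi)'$. It follows that
$$\Theta=2f'V'-\xi'\varphi=2f'W_k'-\eta_k'\varphi,\qquad
\eta_k=\xi-t_k/\varphi.$$
Here $\eta_k$ has at most a simple pole at $c_k$, with residue $\alpha_k$. The
residue theorem for $\xi\Theta$ gives
$$-\sum_j\dot\rho_j\xi_j=\sum_{k\in K'}\frac{\alpha_k^2}{A_k}
+2\sum_{k\in K}\frac{t_kW_k'(c_k)}{f''(c_k)}.$$
Since $\varphi(a)=-4$, the residue theorem for $\varphi\xi^2\Gamma$ gives
$$\sum_j\rho_j\Gamma(e_j)\xi_j^2=4\xi(a)^2-\frac{\alpha_{2p+1}^2}{A_{2p+1}}
-\sum_{k\in K}\left(2t_k\alpha_k\Gamma(c_k)+t_k^2\Res_{c_k}\frac\Gamma\varphi
\right).$$
We add these two formulas and complete squares, using that for $k\in K$
$$Q(c_k)\left(A_k\Gamma(c_k)^2+\Res_{c_k}\frac\Gamma\varphi\right)
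=\Res_{c_k}\frac{Q'}\varphi=\frac2{f''(c_k)}\left(\frac{Q-Q(c_k)}{f'}\right)'
(c_k).$$
With $\tau_k=t_k/Q(c_k)$ and $\nu_k=-Q(c_k)/f''(c_k)>0$, the result is
\begin{equation}\label{sq}
B_e(\xi)=4\xi(a)^2+\sum_{k\in K}\frac{(\alpha_k-A_k\Gamma(c_k)t_k)^2}{A_k}
+2\mathcal S,
\end{equation}
where $\mathcal S=-\sum_{k\in K}\nu_k\tau_k(V-\tau_kh)'(c_k)$.

It remains to estimate $\mathcal S$, and from now on all indices run over $K$.
The residues of $h$ and $V$ at $c_k$ are $-\nu_k$ and $-\nu_k\tau_k$. By the
maximum principle, $\Re V=-\sum_l\nu_l\tau_l\,\partial_\zeta\cG_\Omega(\cdot,
c_l)$. Hence
\begin{equation}\label{S}
\mathcal S=\sum_k\nu_k\tau_k\,\partial_x\Big(\tau_k\Re h+\sum_l\nu_l\tau_l\,
\partial_\zeta\cG_\Omega(\cdot,c_l)\Big)(c_k).
\end{equation}
As $D\subset\Omega$, the smooth kernel $\cG_\Omega-\cG_D$ is positive
semidefinite on $D$. Indeed, the Green energy of a test function $\phi$ is the
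supremum of $2\int\phi\chi-\frac1{2\pi}\int|\nabla\chi|^2$ over the test
functions $\chi$ of the domain, so it increases with the domain. Approximating
dipoles by test functions, we see that \eqref{S} does not increase when
$\cG_\Omega$ is replaced by $\cG_D$. Thus
$\mathcal S\geq\sum_{k,l}M_{kl}\tau_k\tau_l$, where $(M_{kl})$ is the symmetric
matrix determined by
$$M_{kl}=\nu_k\nu_l\,\partial_x\partial_\zeta\cG_D(c_k,c_l)\quad(k\neq l),
\qquad\sum_lM_{kl}=\nu_kU_x(c_k),$$
$$U=\Re h+\sum_l\nu_l\,\partial_\zeta\cG_D(\cdot,c_l)+\tfrac32u.$$
We were free to add the last term because $u_x(c_k)=0$. The function $U$ is
harmonic on $D$, even in $y$, and $O(|z|^{1/2})$ at infinity. It vanishes on
$E$, and is positive on $\Lambda$ by Lemma \ref{nodal}.

Let $\Phi$ map $D\cap\{y>0\}$ conformally onto the upper half-plane, with
$\Phi(\infty)=\infty$. It is increasing on $(-\infty,x_0)$. By reflection it
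maps $D$ onto a domain $S$ with $p+1$ gaps, and $\Lambda$ goes to the right
unbounded component of $\R\setminus S$. Moreover, $u\circ\Phi^{-1}$ is a
positive multiple of $u_S$. So the points $\Phi(c_k)$ are critical for $u_S$,
and $|\Phi|$ is comparable at infinity to $|f|$, hence to $|z|^{3/2}$.
Lemma \ref{green} now shows that $M_{kl}<0$ for $k\neq l$, and that
$U_x(c_k)>0$. Therefore
$$\mathcal S\geq\sum_k\nu_kU_x(c_k)\tau_k^2+\sum_{k<l}|M_{kl}|
(\tau_k-\tau_l)^2,$$
which is positive unless all the $t_k$ vanish. If they do, \eqref{sq} is still
positive unless $\alpha_k=0$ for $k\in K$ and $\xi(a)=0$, and this forces
$\xi=0$.
\end{proof}

Our last lemma will let us dispense with any assumption on the Gauss map.

\begin{lem}\label{order}
Let $R=N_+N_-$ be any factorization into monic polynomials of degrees $p+1$ and
$p$. If $N=N_+/N_-$ satisfies \eqref{per}, then its zeros and poles alternate.
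\end{lem}
\begin{proof}
The points $e_j$ and $\infty$ are $p+1$ zeros and $p+1$ poles of $N$, and they
cut $\R\cup\{\infty\}$ into arcs. If $k$ arcs join two zeros, then $k$ arcs
join two poles. The equation $N^2=1$ has a solution on each of the other
$2p+2-2k$ arcs. By \eqref{per}, it has two solutions on each bounded arc whose
ends are of the same kind. But it has only $2p+2$ solutions. So the arcs
joining two poles are unbounded and $k\leq2$, and the solutions just listed are
simple and are the only ones.

Suppose that $k\geq1$. Replacing $N(z)$ by $-N(-z)$ if necessary, we may assume
that $e_{2p}$ is a pole. Then $e_{2p-1}$ is a zero, and $N>1$ on
$(e_{2p},\infty)$. Write
$$F=\frac1{N-1}=\sum_{i=1}^{p+1}\frac{s_i}{z-x_i},\qquad
x_1<\dots<x_{p+1}<e_{2p-1},\quad s_i=\frac1{N'(x_i)}.$$
As $x$ increases, $N$ crosses the values $0,1,\infty,-1$ transversally. The
direction of crossing is reversed only when one value is met twice in a row,
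which happens once on each arc joining two zeros. So $(s_i)$ has at most two
changes of sign. Also $s_{p+1}<0$, because $N$ is decreasing near $e_{2p}$.
Descartes' rule of signs for exponential sums and Laplace integrals
\cite[Part V]{PoSz}, applied to
$F''(x)=\int_0^\infty t^2e^{-tx}\sum_is_ie^{tx_i}\,dt$, shows that $F''$
changes sign at most twice on $(x_{p+1},\infty)$.

However, $F''<0$ just to the right of $x_{p+1}$. On $I_{2p}$ the function
$s=1+2F$ goes from $-1$ to $1$, and \eqref{per} reads
$\int_{I_{2p}}s(1-s^2)^{-1/2}dx=0$. If $s$ were concave it would lie above its
chord, and this integral would be positive. So $F''>0$ somewhere in $I_{2p}$.
On $(e_{2p},\infty)$ the function $F$ is positive and tends to zero at both
ends, so $F''<0$ somewhere there. Finally, $F''\sim2/x^3>0$ at infinity. This
gives three changes of sign, so $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
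Let $Y=\rho-\tilde\rho:\cC\to\R^{2p+1}$, and let $e$ be balanced. The function
$\Gamma$ of $e^*$ is $-\Gamma(-z)$, and $\rho_{2p-j}(e^*)=\rho_j(e)$ by
\eqref{sum} and \eqref{star}. So the terms containing $\Gamma$ cancel in
$B_e(\xi)+B_{e^*}(\xi^*)$, where $\xi^*=(-\xi_{2p},\dots,-\xi_0)$. By
\eqref{star} and Proposition \ref{pos},
$$\langle dY_e(\xi),\xi\rangle=-B_e(\xi)-B_{e^*}(\xi^*)<0\qquad(\xi\neq0).$$
Hence $\det dY<0$ at every balanced configuration.

To pass from $Y$ to $\Pi$, write $P=N_+-N_--D_1$ and $\tilde P=N_++N_--D_2$ for
any $e\in\cC$. The polynomials $D_1,D_2$ have degree at most $p$, and by
\eqref{res} the coefficient of $z^p$ in both is $b/2$. Up to fixed unimodular
factors, $\Pi_j$ is the integral over $I_j$ of $D_1/\sqrt R$ for odd $j$, and
of $D_2/\sqrt R$ for even $j$. Thus $(D_1,D_2)$ is an injective linear function
of $(b,\Pi)$, with coefficients depending smoothly on $e$. Up to terms
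quadratic in $(D_1,D_2)$,
$$R'(e_j)Y_j=(P^2-\tilde P^2)(e_j)=\begin{cases}
2N_-(e_j)\,(D_1+D_2)(e_j),&j\text{ even},\\
2N_+(e_j)\,(D_2-D_1)(e_j),&j\text{ odd}.\end{cases}$$
The right side vanishes for all $j$ only if $D_1=D_2=0$, since $D_1+D_2$ and
$D_2-D_1$ have degrees at most $p$ and $p-1$. So at balanced points
$dY=L(e)\,d(b,\Pi)$, where the matrix $L(e)$ is defined, continuous and
invertible on the whole connected set $\cC$. It follows that all the zeros of
$\Pi$ in $\cC_0$ are nondegenerate and have the same index. By
Theorem \ref{deg} there is exactly one, $\hat e$. As $\hat e^*$ is balanced
too, $\hat e^*=\hat e$.

Now let $\psi$ be as in the statement. For $p=1$ there is only one complete
minimal surface of genus one and total curvature $-8\pi$ \cite{Lop,Blo}, so let
$p\geq2$. By the Jorge--Meeks formula \cite{JoMe}, $\partial\psi$ has a pole of
order four at the end. Therefore
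$$2\,\partial\psi=\left(v+\Psi(z)/w\right)dz,$$
where $v\in\C^3$ and $\Psi$ is a polynomial of degree $p+1$ with values in
$\C^3$. The periods of $\Psi\,dz/w$ are imaginary, and conformality means that
$$v\cdot\Psi=0,\qquad\Psi\cdot\Psi=-(v\cdot v)R.$$

If $v=0$, then $\psi(z,w)+\psi(z,-w)$ is constant, and the $2p+1$ points
$(e_j,0)$ have the same image. This contradicts the monotonicity formula, as
the surface has the area growth of three planes. Suppose next that $\Re v$ and
$\Im v$ are independent. The form $(\Re v\cdot\Psi)\,dz/w=-i(\Im
v\cdot\Psi)\,dz/w$ has periods that are both real and imaginary. So it is the
differential of $w$ times a polynomial. Since $dw$ has a pole of order
$2p+2>4$, the form is zero. Then $\Psi$ is a scalar polynomial times a real
vector, and $R$ is a square, which is false.

So, after a rigid motion, $v=(0,0,\lambda)$ with $\lambda\neq0$, $\Psi_3=0$,
and
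$$\Psi_1+i\Psi_2=-C_+N_+,\qquad\Psi_1-i\Psi_2=C_-N_-,\qquad C_+C_-=\lambda^2,$$
for a factorization of $R$ as in Lemma \ref{order}. The period conditions are
$C_+\int_{I_j}|N|^{1/2}=\overline{C_-}\int_{I_j}|N|^{-1/2}$. Hence a rotation
about the vertical axis makes both $C_+$ and $C_-$ positive, and $\lambda$ is
real. A real affine change of $z$ makes $C_+=C_-$ and $N=z+O(1/z)$. By
Lemma \ref{order}, the new configuration is balanced, so it is $\hat e$. Thus
$\psi$ is similar to the immersion \eqref{rep}.
\end{proof}

\begin{remark}
Theorem \ref{main} shows that the Chen--Gackstatter surfaces of genus $p$
produced by different methods in \cite{Sat} and \cite{WeWo} coincide. Their
eight symmetries are forced by the period problem: four are visible in
\eqref{rep}, and the others come from $\hat e^*=\hat e$.
\end{remark}

The hypothesis on the conformal type can be replaced by a geometric one.

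\begin{cor}
Let $M$ be a complete orientable minimal surface of genus $p\geq1$ and total
curvature $-4\pi(p+1)$. Suppose that the reflections in two orthogonal planes
induce commuting anticonformal involutions of $M$, whose fixed curves cut $M$
into four disks. Then $M$ is similar to the Chen--Gackstatter surface
$\psi_{\hat e}$.
\end{cor}
\begin{proof}
The surface is a compact Riemann surface $\overline M$ minus one point
\cite{JoMe,Oss,Sch}, and both involutions fix that point. The group that they
generate permutes the four disks transitively, hence freely. So their product
$J$ has all its fixed points on the fixed curves. The quotient $\overline M/J$
is the double of a disk, i.e.\ a sphere, and the branch values lie on the
circle of the doubling. Take a coordinate $z$ in which this circle is
$\R\cup\{\infty\}$ and the end lies over $\infty$. Then $M$ is conformally some
$\Sigma_e$, and Theorem \ref{main} applies.
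\end{proof}

\section{Explicit description in genus one and two}

For $p=1$, Theorem \ref{main} gives $\hat e=(-s,0,s)$ and $N=(z^2-s^2)/z$. The
two conditions \eqref{per} are equivalent. The substitution $x=s\sqrt t$ turns
them into an identity between Euler beta integrals, namely
$$s=\frac{{\rm B}(3/4,1/2)}{{\rm B}(1/4,3/2)}=0.685\dots$$
Thus $\Sigma_{\hat e}$ is the once punctured square torus, and \eqref{rep} is
the first surface of \cite{ChGa}.

For $p=2$ we get $\hat e=(-t,-s,0,s,t)$ and $N=z(z^2-t^2)/(z^2-s^2)$. The four
conditions \eqref{per} reduce to
$$\int_0^s\left(|N|^{1/2}-|N|^{-1/2}\right)dx=
\int_s^t\left(|N|^{1/2}-|N|^{-1/2}\right)dx=0.$$
Their only solution with $0<s<t$ gives the second surface of \cite{ChGa}.
Already in this case, the symmetric position of the branch points, which in
\cite{LMR} comes from a symmetry hypothesis, is here part of the conclusion.

\end{document}
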